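\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The translation principle for the Brauer algebra]{A short proof of
the translation principle for the Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox, De Visscher and Martin showed that blocks of the complex Brauer
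algebra containing weights in the same facet are Morita equivalent after
truncation. We give a short proof, which treats alcoves and walls alike.
It uses a family of self-adjoint functors on modules for the Brauer
category, Pieri's rule, and one Euclidean inequality. We also reduce the
decomposition number problem to the block of the weight $0$, by an
induction which does not depend on the sign of the parameter. An example
shows that it is not enough for the two truncations to have the same
number of simple modules.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

Brauer \cite{brauer} defined the algebra $B_n(\delta)$ in order to
decompose tensor space for the orthogonal and symplectic groups. Over
$\CC$ it can fail to be semisimple only when $\delta$ is an integer. Its
blocks in that case were found by Cox, De Visscher and Martin
\cite{cdm}, who went on to identify them with orbits of a reflection
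group of type $D$ \cite{cdm2}. The reflecting hyperplanes divide the
weights into facets, and Lie theory suggests that a block should depend
only on the facets which it meets. This \emph{translation principle} is
the main result of \cite{cdm3}, where it appears as Corollary 6.8. (We
use the numbering of the arXiv version throughout.)

The proof in \cite{cdm3} has three parts. The first is a theory of
translation in a tower of algebras. This follows simple and then
projective modules through induction and restriction, and compares
endomorphism rings by a direct calculation. Adding or removing one box
does not suffice to move along a wall, so the second part constructs
further functors, and finds their effect on standard modules by checking
explicit maps against generators. The third is a case analysis of the
weights that can be reached in one or two moves.

Much more is now known. Martin \cite{martin} determined the decomposition
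numbers, and Cox and De Visscher \cite{cd} gave a second derivation,
based on the translation theory of \cite{cdm3}. Ehrig and Stroppel
\cite{es} realised $B_n(\delta)$ inside parabolic category $\mathcal O$
of type $D$, which leads to a description of its blocks by arc algebras.
Brauer categories have also been related to the $2$-categories attached
to quantum symmetric pairs \cite{bsw,grs2}. These descriptions say far
more than the translation principle, but they rest on far more theory.
Our aim is a proof which needs very little. We shall
\begin{enumerate}
\item construct an equivalence between the untruncated blocks of any two
  weights in the same facet (Theorem \ref{equiv});
\item read off the translation principle for decomposition numbers,
  homomorphisms, extensions and Morita classes (Corollary \ref{main});
\item recover the other reduction theorem of \cite{cdm3}, that the block
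  of $0$ determines all decomposition numbers (Theorem \ref{zero}).
\end{enumerate}

The method, and the plan of the paper, are as follows. In Section
\ref{review} we replace the tower of algebras by the Brauer category,
whose modules have been studied by Rui and Song \cite{rs} and by Sam and
Snowden \cite{ss}. In Section \ref{facets} we join two weights in a
facet by moving \emph{all} coordinates towards their targets at once.
Such a path cannot leave the facet, so walls need no separate treatment.
A move in $r$ coordinates is realised in Section \ref{functor} by the
functor which symmetrises $r$ strands. This functor is exact and is its
own adjoint. In Section \ref{translate} a comparison of distances shows
that it matches the standard modules in two blocks, and the equivalence
follows formally. There is no need to compute with simple or projective
modules, or to compare multiplications.

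The pattern of the argument is Jantzen's: Lemma \ref{nearest} and the use
of the unit in Theorem \ref{equiv} are familiar from algebraic groups
\cite[II.7]{jantzen} and category $\mathcal O$ \cite[Chapter 7]{humO}.
For $r=1$ and $r=2$ our functors are versions of $\res$ and $\res^+$ in
\cite{cdm3}, where the device of bending strands is also used. Beyond
standard facts, the only input for (1) and (2) is the block theorem of
\cite{cdm,cdm2}, which is also the starting point of \cite{cdm3}. We
assume no result proved in \cite{cdm3}.

The last two sections are not needed for the translation principle.
Section \ref{reduce} proves (3). Section \ref{example} concerns the last
sentence of \cite[Corollary 6.8]{cdm3}, which asks only that two
truncated blocks have equally many simple modules. That sentence is
derived from \cite[Theorem 4.5]{cdm3}, where translation also carries one
set of labels into the other. We keep this condition, and show that the
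statement is false without it.

\section{A review of the Brauer algebra and category}\label{review}

We work over $\CC$ and, as in \cite{cdm3}, fix a non-zero integer
$\delta$. Everything in this section is known; see \cite{cdm} for the
algebra and \cite{grs,rs,ss} for the category.

An \emph{$(n,m)$-diagram} is a perfect matching of $n$ northern and $m$
southern nodes. A pair of nodes on the same edge is an \emph{arc}, and
any other pair is a \emph{propagating line}. Let $B(n,m)$ be the vector
space with these diagrams as basis. Concatenation, with each closed loop
replaced by $\delta$, gives products $B(n,m)\times B(m,l)\to B(n,l)$, and
so defines the \emph{Brauer category}. We write $\otimes$ for placing
diagrams side by side. The Brauer algebra is $B_n=B(n,n)$. It has
identity $1_n$ and contains the symmetric group $\Sigma_n$.

A \emph{weight} is a finitely supported integer sequence
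$\lambda=\sum_{i\geq1}\lambda_i\epsilon_i$, and its \emph{degree} is
$|\lambda|=\sum_i\lambda_i$. It is \emph{dominant} if it is a partition.
Let $X^+$ be the set of dominant weights, and $\Lambda_n$ the subset of
those of degree $n,n-2,\ldots$. To fit the geometry we transpose all
labels, so that $S(\lambda)$ denotes the Specht module for the partition
$\lambda^T$. The algebra $B_n$ is quasihereditary, with standard, simple
and indecomposable projective modules $\Delta_n(\lambda)$, $L_n(\lambda)$
and $P_n(\lambda)$ for $\lambda\in\Lambda_n$.

Let $W_a$ be the group of signed permutations of finitely many
coordinates with an even number of sign changes. Set
$$\rho=\left(-\tfrac{\delta}{2},-\tfrac{\delta}{2}-1,
-\tfrac{\delta}{2}-2,\ldots\right)\qquad\text{and}\qquad
w\cdot\lambda=w(\lambda+\rho)-\rho.$$
We write $\calB(\lambda)=W_a\cdot\lambda\cap X^+$ and
$\calB_n(\lambda)=\calB(\lambda)\cap\Lambda_n$. The following is
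\cite[Theorem 4.2]{cdm2}, in the infinite rank form used in \cite{cd}.

\begin{thm}\label{blocks}
For $\lambda,\mu\in\Lambda_n$, the modules $L_n(\lambda)$ and $L_n(\mu)$
lie in the same block if and only if $\mu\in\calB(\lambda)$.
\end{thm}

Let $\calC$ be the category of modules for the Brauer category. An object
$M$ is a sequence of vector spaces $M_n$ with a unital associative action
$B(n,m)\times M_m\to M_n$. The modules $P^k=B(-,k)$ satisfy
$\Hom(P^k,M)=M_k$, and so form a family of projective generators.

Let $\overline{P}{}^k$ be the quotient of $P^k$ by the span of the
diagrams with a southern arc. For a $\Sigma_k$-module $U$ put
$\Delta(U)=\overline{P}{}^k\otimes_{\Sigma_k}U$, and let
$\Delta(\lambda)=\Delta(S(\lambda))$. For $\lambda\in\Lambda_n$ we have
$\Delta(\lambda)_n=\Delta_n(\lambda)$ by definition. The \emph{standard
module} $\Delta(\lambda)$ is generated by its lowest component, which is
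the simple module $S(\lambda)$. Hence $\End\Delta(\lambda)=\CC$, and
$\Delta(\lambda)$ has a unique simple quotient $L(\lambda)$. A
\emph{$\Delta$-filtration} is a finite filtration with standard factors.

A diagram with $p$ propagating lines is the product of an $(n,p)$-diagram
with no southern arc and a $(p,k)$-diagram with no northern arc, uniquely
up to the action of $\Sigma_p$. Let $D(p,k)$ be the span of the diagrams
of the second kind. Then filtering $P^k$ by the number of propagating
lines gives the sections
\begin{equation}\label{sections}
\Delta(D(p,k)),\qquad p=k,k-2,\ldots,
\end{equation}
listed from the top. In particular $P^k$ has a $\Delta$-filtration.

\begin{lem}\label{compare}
(i) Let $\lambda\in\Lambda_n$. Then $L(\lambda)$ has a projective cover
$P(\lambda)$, with $P(\lambda)_n\cong P_n(\lambda)$, and these are the
indecomposable summands of $P^n$. If $M$ is $P(\lambda)$ or
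$\Delta(\lambda)$, then taking $n$th components gives
$$\Ext^i(M,N)\cong\Ext^i_{B_n}(M_n,N_n)$$
for all $N\in\calC$ and $i\geq0$.\\
(ii) Let $\calC(\lambda)$ consist of the quotients of direct sums of the
$P(\mu)$ with $\mu\in\calB(\lambda)$. Then $\calC$ is the product of the
distinct $\calC(\lambda)$, and $\Delta(\lambda)\in\calC(\lambda)$.
\end{lem}
\begin{proof}
(i) We have $\Hom(P^n,N)=N_n=\Hom_{B_n}(B_n,N_n)$. So $P^n$ decomposes as
$B_n$ does, into summands $P(\lambda)$ with $P(\lambda)_n\cong
P_n(\lambda)$, and the displayed isomorphism holds for these.

As $\delta\neq0$, inserting an arc and then closing it shows that $P^k$
is a summand of $P^{k+2}$. Taking $k=|\lambda|$, we see that
$Q(\lambda)=P^k\otimes_{\Sigma_k}S(\lambda)$ is a summand of $P^n$. By
(\ref{sections}) it maps onto $\Delta(\lambda)$, with kernel filtered by
modules $\Delta(\mu)$ with $\mu\in\Lambda_{k-2}$. By induction and the
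horseshoe lemma, $\Delta(\lambda)$ has a resolution by direct sums of
summands of $P^n$. As $N\mapsto N_n$ is exact, this gives the isomorphism
for $\Delta(\lambda)$.

Since $L(\lambda)$ is a simple quotient of $P^n$, the $B_n$-module
$L(\lambda)_n$ is non-zero and simple, and so equals $L_n(\lambda)$. Thus
$P(\lambda)$ maps onto $L(\lambda)$. Its endomorphism ring is local, so
it is the projective cover, and in particular is independent of $n$.

(ii) The $P(\mu)$ are finitely generated projective generators of
$\calC$. By (i) and Theorem \ref{blocks} there are no non-zero maps
between those from different orbits, which gives the decomposition.
Finally, $\Delta(\lambda)$ is a quotient of $P(\lambda)$.
\end{proof}

We write $\pr^\lambda$ for the projection onto $\calC(\lambda)$, and put
$d(\lambda,\mu)=\dim\Hom(P(\mu),\Delta(\lambda))$. By Lemma
\ref{compare}(i) we have
\begin{equation}\label{dec}
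d(\lambda,\mu)=[\Delta_n(\lambda):L_n(\mu)]\qquad
\text{whenever }\lambda,\mu\in\Lambda_n.
\end{equation}

\section{Distances and paths in a facet}\label{facets}

The \emph{roots} of $W_a$ are the vectors $\pm\epsilon_i\pm\epsilon_j$
with $i\neq j$. Two weights $\lambda$ and $\lambda'$ are in the same
\emph{facet} if, for every root $\alpha$, the numbers
$(\lambda+\rho,\alpha)$ and $(\lambda'+\rho,\alpha)$ are both positive,
both negative or both zero. The dot action permutes the facets. A weight
$\lambda$ is dominant exactly when $\lambda+\rho$ is strictly decreasing,
so dominance depends only on the facet. We write $\|\cdot\|$ for the
Euclidean norm.

\begin{lem}\label{nearest}
If $\lambda$ and $\lambda'$ are in the same facet, then
$\|\nu-\lambda\|>\|\lambda'-\lambda\|$ for every $\nu\in
W_a\cdot\lambda'$ other than $\lambda'$.
\end{lem}
\begin{proof}
Let $\nu=w\cdot\lambda'$, $x=\lambda+\rho$ and $y=\lambda'+\rho$. Only
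finitely many coordinates are involved, so we may work in $\RR^N$ with
the Weyl group of type $D_N$. Choose simple roots so that $x$, and hence
$y$, lies in the closed fundamental chamber. Then $y-wy$ is a combination
$\sum c_\alpha\alpha$ of simple roots with all $c_\alpha\geq0$
\cite[1.12]{humcox}, and so
$$\|wy-x\|^2-\|y-x\|^2=2(x,y-wy)\geq0.$$
If equality holds then each $\alpha$ with $c_\alpha\neq0$ is orthogonal
to $x$, and therefore to $y$. In that case $\|y-wy\|^2=2(y,y-wy)=0$.
\end{proof}

Taking $\nu=\lambda$, we see that a facet meets an orbit at most once. So
for dominant weights $\lambda$ and $\lambda'$ in the same facet there is
a bijection
\begin{equation}\label{bij}
\calB(\lambda)\longrightarrow\calB(\lambda'),\qquad
\mu=w\cdot\lambda\longmapsto\mu'=w\cdot\lambda',
\end{equation}
and $\mu'$ is the unique weight of $\calB(\lambda')$ in the facet of
$\mu$. Note that $\mu'-\mu=w(\lambda'-\lambda)$.

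An \emph{$r$-step} is a vector with exactly $r$ non-zero coordinates,
each equal to $\pm1$.

\begin{lem}\label{path}
Any two weights in a facet are joined by a finite sequence of weights in
that facet, in which each difference is an $r$-step for some $r$.
\end{lem}
\begin{proof}
Let the weights be $x-\rho$ and $y-\rho$. Form $z$ from $x$ by moving
every coordinate $x_i\neq y_i$ by one towards $y_i$. Then
$z_i=f(x_i,y_i)$, where $f(s,t)$ is the median of $s-1$, $t$ and $s+1$.
We have $f(-s,-t)=-f(s,t)$, and $f(s,t)>f(s',t')$ whenever $s>s'$ and
$t>t'$. So any relation $>$, $=$ or $<$ which holds both between $x_i$
and $\pm x_j$ and between $y_i$ and $\pm y_j$ also holds between $z_i$
and $\pm z_j$. Thus $z-\rho$ is in the same facet, and we conclude by
induction on $\max_i|x_i-y_i|$.
\end{proof}

\section{A self-adjoint restriction functor}\label{functor}

Fix $r\geq1$ and let $e=\frac{1}{r!}\sum_{\sigma\in\Sigma_r}\sigma$. We
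define a functor $R_r:\calC\to\calC$ by
$$(R_rM)_n=(1_n\otimes e)M_{n+r},$$
where a diagram $g$ acts as $g\otimes1_r$. Clearly $R_r$ is exact and
preserves direct sums.

\begin{lem}\label{adjoint}
The functor $R_r$ is adjoint to itself.
\end{lem}
\begin{proof}
Let $\cup\in B(2r,0)$ and $\cap\in B(0,2r)$ each consist of $r$ nested
arcs. Sliding permutations along the arcs gives
$(e\otimes1_r){\cup}=(1_r\otimes e){\cup}$; call this element $c$. The
actions of $1_n\otimes c$ and $1_n\otimes\cap$ define natural maps $M\to
R_rR_rM$ and $R_rR_rM\to M$. They are the unit and counit of an
adjunction, because straightening the strands gives
\[(1_r\otimes\cap)(c\otimes1_r)=e=(\cap\otimes1_r)(1_r\otimes c).\qedhere\]
\end{proof}

The multiplicities in the next result are those of the classical Pieri
rule for orthogonal groups of large rank. For $r=1$ and $r=2$ it
corresponds to \cite[Theorem 4.1]{dhw} and \cite[Theorem 5.5]{cdm3}.

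\begin{prop}\label{pieri}
The module $R_r\Delta(\lambda)$ has a $\Delta$-filtration in which
$\Delta(\mu)$ occurs once for each $\tau\in X^+$ such that $\lambda-\tau$
and $\mu-\tau$ have all coordinates in $\{0,1\}$ and
$|\lambda-\tau|+|\mu-\tau|\in\{r,r-2,\ldots\}$. In particular
$\Delta(\mu)$ does not occur if $\|\mu-\lambda\|^2>r$, and occurs exactly
once if $\mu-\lambda$ is an $r$-step.
\end{prop}
\begin{proof}
Let $k=|\lambda|$. Bending the last $r$ northern nodes round to the
southern edge identifies $B(n+r,k)$ with $B(n,k+r)$, compatibly with the
action on the first $n$ northern nodes. As invariants and coinvariants of
$\Sigma_r$ agree, we obtain
$$R_r\Delta(\lambda)\cong
(P^{k+r}/K)\otimes_{\Sigma_k\times\Sigma_r}(S(\lambda)\boxtimes\CC),$$
where $K$ is spanned by the diagrams in which two of the first $k$
southern nodes are joined. Now filter by the number of propagating lines,
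as in (\ref{sections}). The tensor product is exact, so the sections are
$$\Delta\bigl(D_p\otimes_{\Sigma_k\times\Sigma_r}
(S(\lambda)\boxtimes\CC)\bigr),$$
where $D_p$ is spanned by the diagrams in $D(p,k+r)$ which are not in
$K$.

Consider the last $r$ southern nodes of such a diagram. Say that $a$ of
them are joined to nodes among the first $k$, and $b$ lie on propagating
lines. Then $p=k-a+b$, and the other $r-a-b$ are joined in pairs. The
diagrams with given $a$ and $b$ form one orbit under
$\Sigma_p\times\Sigma_k\times\Sigma_r$. The stabiliser of such a diagram
separately permutes the $k-a$ and the $b$ propagating lines, the $a$
connecting arcs, and the remaining arcs (which it may also reverse).
Hence this orbit contributes the $\Sigma_p$-module
$$\ind_{\Sigma_{k-a}\times\Sigma_b}^{\Sigma_p}
\bigl(S(\lambda)_{\Sigma_a}\boxtimes\CC\bigr),$$
where the subscript denotes coinvariants. By Pieri's rule, in our
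transposed labelling, its summands $S(\mu)$ are found by subtracting $1$
from $a$ coordinates of $\lambda$ to reach some $\tau\in X^+$, and then
adding $1$ to $b$ coordinates. This proves the first assertion.

For any such $\mu$ we have $\|\mu-\lambda\|^2\leq a+b\leq r$. If
$\mu-\lambda$ is an $r$-step then the only choice is
$\tau_i=\min(\lambda_i,\mu_i)$, and this is dominant.
\end{proof}

\section{Translation within a facet}\label{translate}

We now combine the last two sections, keeping the notation
$\mu\mapsto\mu'$ from (\ref{bij}).

\begin{thm}\label{equiv}
If $\lambda,\lambda'\in X^+$ are in the same facet, then there is a
linear equivalence $\calC(\lambda)\to\calC(\lambda')$ which takes
$\Delta(\mu)$ to $\Delta(\mu')$ for all $\mu\in\calB(\lambda)$.
\end{thm}
\begin{proof}
By Lemma \ref{path} we may assume that $\lambda'-\lambda$ is an $r$-step.
The functors
$$T=\pr^{\lambda'}R_r:\calC(\lambda)\to\calC(\lambda')\qquad\text{and}
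\qquad T'=\pr^{\lambda}R_r:\calC(\lambda')\to\calC(\lambda)$$
are exact, preserve direct sums, and are adjoint by Lemma \ref{adjoint}.

Let $\mu\in\calB(\lambda)$. Then $\mu'-\mu$ is a signed permutation of
$\lambda'-\lambda$, and so is an $r$-step. By Lemma \ref{nearest} every
other $\nu\in\calB(\lambda')$ has $\|\nu-\mu\|^2>r$. Proposition
\ref{pieri} therefore gives $T\Delta(\mu)\cong\Delta(\mu')$, and by
symmetry $T'\Delta(\mu')\cong\Delta(\mu)$.

The unit $\Delta(\mu)\to T'T\Delta(\mu)\cong\Delta(\mu)$ is non-zero, as
it corresponds to the identity of $T\Delta(\mu)$. Since
$\End\Delta(\mu)=\CC$, it is an isomorphism. By the five lemma the unit
is an isomorphism on every module with a $\Delta$-filtration, and so on
each $\pr^\lambda P^k$. Every object of $\calC(\lambda)$ is the cokernel
of a map between direct sums of these, and hence the unit is always an
isomorphism. The same argument applies to the counit.
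\end{proof}

The translation principle follows by taking components.

\begin{cor}\label{main}
Suppose that $\lambda\in\Lambda_n$ and $\lambda'\in\Lambda_m$ are in the
same facet, and let $\Gamma=\{\mu\in\calB_n(\lambda):\mu'\in\Lambda_m\}$.
For all $\mu,\nu\in\Gamma$ we have
\begin{enumerate}
\item[(i)] $[\Delta_n(\nu):L_n(\mu)]=[\Delta_m(\nu'):L_m(\mu')]$;
\item[(ii)] $\Hom_{B_n}(\Delta_n(\nu),\Delta_n(\mu))\cong
  \Hom_{B_m}(\Delta_m(\nu'),\Delta_m(\mu'))$;
\item[(iii)] $\Ext^i_{B_n}(\Delta_n(\nu),\Delta_n(\mu))\cong
  \Ext^i_{B_m}(\Delta_m(\nu'),\Delta_m(\mu'))$ for all $i\geq1$.
\end{enumerate}
Moreover there is an isomorphism of algebras
$$\End_{B_n}\Bigl(\bigoplus_{\mu\in\Gamma}P_n(\mu)\Bigr)\cong
\End_{B_m}\Bigl(\bigoplus_{\mu\in\Gamma}P_m(\mu')\Bigr).$$
In particular, if $\mu\mapsto\mu'$ maps $\calB_n(\lambda)$ into
$\calB_m(\lambda')$ and these sets have the same size, then the
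corresponding blocks of $B_n$ and $B_m$ are Morita equivalent.
\end{cor}
\begin{proof}
An equivalence preserves simple quotients and projective covers, so that
of Theorem \ref{equiv} takes $P(\mu)$ to $P(\mu')$. By Lemma
\ref{compare} and (\ref{dec}), each left-hand side can be computed in
$\calC(\lambda)$ and each right-hand side in $\calC(\lambda')$, and the
equivalence identifies them. Under the final hypothesis the two
endomorphism algebras are opposite to the basic algebras of the two
blocks.
\end{proof}

\section{Reduction to the block of the weight $0$}\label{reduce}

In this section we reprove \cite[Theorem 6.14]{cdm3}, by removing a box
from the smallest weight in a block. We need one further known result
\cite[Theorem 3.4]{dhw} (see also \cite[Theorem 4.4]{cdm}): if
$\sigma\subset\kappa$ are partitions in the same block, then
\begin{equation}\label{twobox}
d(\sigma,\kappa)=1\qquad\text{whenever }|\kappa|=|\sigma|+2.
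\end{equation}

Two dominant weights are \emph{neighbours} if they differ by a $1$-step.
By Proposition \ref{pieri} the standard factors of $R_1\Delta(\sigma)$
are labelled by the neighbours of $\sigma$, each occurring once. The
\emph{values} of a weight $\sigma$ are the coordinates of $\sigma+\rho$.
The multiset of their moduli is constant on each orbit.

For the next two results, let $\lambda\neq0$ have least degree in
$\calB(\lambda)$, and choose $i$ so that $\mu=\lambda-\epsilon_i$ is
dominant.

\begin{lem}\label{neighbours}
Each $\sigma\in\calB(\mu)$ has at most one neighbour in $\calB(\lambda)$.
Each $\tau\in\calB(\lambda)$ has either one neighbour in $\calB(\mu)$, or
two of the form $\tau-\epsilon_j$ and $\tau+\epsilon_k$.
\end{lem}
\begin{proof}
Let $p$ be the $i$th value of $\mu$. We first note that
\begin{equation}\label{least}
\text{if $p\neq0$ and $-p$ is a value of $\mu$, then so is $-p-1$.}
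\end{equation}
Otherwise lowering $-p$ to $-p-1$ would give a weight in $\calB(\lambda)$
of degree $|\lambda|-2$.

Suppose that $\sigma\in\calB(\mu)$ and $\tau\in\calB(\lambda)$ are
neighbours. For large $N$, the sum of the squares of the first $N$ values
increases by $2p+1$ from $\sigma$ to $\tau$, as it does from $\mu$ to
$\lambda$. So $\tau$ arises from $\sigma$ by one of the moves $p\mapsto
p+1$ and $-p\mapsto-p-1$. Hence $\tau$ has at most two neighbours in
$\calB(\mu)$, of the stated form.

The two moves cannot both take $\sigma$ into $\calB(\lambda)$. If $p=0$
their results have no zero value and differ in a single sign, so lie in
different orbits. If $p\neq0$ then $\sigma$ would have two values of
modulus $|p|$ and none of modulus $|p+1|$. The same would be true of
$\mu$, contrary to (\ref{least}).

It remains to find a neighbour of $\tau=w\cdot\lambda$. The weight
$w\cdot\mu$ arises from $\tau$ by changing a value $s(p+1)$ to $sp$,
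where $s=\pm1$. It is dominant unless $sp$ is already a value of $\tau$.
In that case $\lambda$ has a value of modulus $|p|$ outside position $i$.
As $p$ is not a value of $\lambda$, this value is $-p\neq p$, and it
differs from the $i$th value $p+1$. By (\ref{least}) the weight
$\lambda$, and hence also $\tau$, has both values $\pm(p+1)$ but only one
of modulus $|p|$. So changing $-s(p+1)$ to $-sp$ in $\tau$ gives a
dominant weight. This is the image of $w\cdot\mu$ under a reflection
fixing $\tau$, and so lies in $\calB(\mu)$.
\end{proof}

For $\tau\in\calB(\lambda)$ let $\tau^+$ be its neighbour in $\calB(\mu)$
of largest degree. The map $\tau\mapsto\tau^+$ is injective by Lemma
\ref{neighbours}. What follows is the usual argument for translation onto
a wall; compare \cite[Theorem 4.8]{cdm3} and \cite[Section 3]{cd}.

\begin{prop}\label{wall}
For all $\tau,\nu\in\calB(\lambda)$ we have
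$d(\tau,\nu)=d(\tau^+,\nu^+)$.
\end{prop}
\begin{proof}
Let $T=\pr^\lambda R_1:\calC(\mu)\to\calC(\lambda)$, with adjoint
$T'=\pr^\mu R_1$. For $\sigma\in\calB(\mu)$ we have
$T\Delta(\sigma)\cong\Delta(\bar\sigma)$ if $\sigma$ has a neighbour
$\bar\sigma$ in $\calB(\lambda)$, and $T\Delta(\sigma)=0$ otherwise.

We claim that the quotient $TL(\sigma)$ is zero or $L(\bar\sigma)$. If
$N$ is a non-zero submodule, then its lowest non-zero component gives a
non-zero map $\Delta(\eta)\to N$ for some $\eta\in\calB(\lambda)$. By
adjunction $T'\Delta(\eta)$ maps onto $L(\sigma)$, and so
$\eta=\bar\sigma$. A non-zero map from $\Delta(\bar\sigma)$ to a quotient
of itself is surjective. Hence $N=TL(\sigma)$, which proves the claim.

Now $T'P(\nu)$ is a summand of $R_1P^n\cong P^{n+1}$, where $n=|\nu|$. It
is thus a direct sum of modules $P(\kappa)$, with multiplicities
$\dim\Hom(P(\nu),TL(\kappa))$. By the claim, the $\kappa$ which occur do
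so once, and form a set $J$ of neighbours of $\nu$. Adjunction gives
$$d(\bar\sigma,\nu)=\sum_{\kappa\in J}d(\sigma,\kappa).$$
As $d(\sigma,\kappa)=0$ for $|\kappa|<|\sigma|$, taking $\sigma=\nu^+$
shows that $\nu^+\in J$. If $\nu$ has a second neighbour $\nu^-$ in
$\calB(\mu)$, then taking $\sigma=\nu^-$ and using (\ref{twobox}) shows
that $\nu^-\notin J$. Thus $J=\{\nu^+\}$, and we finish by taking
$\sigma=\tau^+$.
\end{proof}

Since $|\mu|<|\lambda|$, induction on the least degree in a block gives

\begin{thm}\label{zero}
For every $\lambda\in X^+$ there is an injection
$\iota:\calB(\lambda)\to\calB(0)$ such that
$d(\tau,\nu)=d(\iota(\tau),\iota(\nu))$ for all
$\tau,\nu\in\calB(\lambda)$. Thus all decomposition numbers of the
algebras $B_n(\delta)$ are determined by those for weights in $\calB(0)$.
\end{thm}

\section{A low rank example for $\delta=4$}\label{example}

We finish by showing that the last assertion of Corollary \ref{main}
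fails if the two sets are only assumed to have the same size. Take
$\delta=4$, so that $\rho=(-2,-3,-4,\ldots)$. The weights $0$ and $(2)$
are in the same facet, since for each of them any two values have
negative sum. Changing the signs of values, we find that
\begin{align*}
\calB_{14}(0)&=\{0,\ (5,5),\ (6,5,1),\ (7,5,1,1),\ (6,6,2)\},\\
\calB_{14}((2))&=\{(2),\ (5,3),\ (6,3,1),\ (7,3,1,1),\ (8,3,1,1,1)\}.
\end{align*}
So these two blocks of $B_{14}(4)$ each have five simple modules.

By (\ref{twobox}), the last three weights in the first list all label
composition factors of $\Delta_{14}(6,5,1)$. By Brauer--Humphreys
reciprocity \cite[Proposition A2.2(iv)]{donkin}, the Cartan matrix of the
first block therefore has a principal $3\times3$ submatrix with no zero
entry.

Call the weights in the second list $\mu_2,\ldots,\mu_6$. For $j\geq3$
the values of $\mu_j$ are $0,-3,-4,\ldots$ with $-j$ replaced by $j$. Let
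$j\geq4$ and $\nu=\mu_j-\epsilon_1$. The only positive value of $\nu$ is
$j-1$, and its negative is also a value. So $\nu$ has least degree in its
block, and $\Delta(\nu)=\pr^\nu Q(\nu)$ is projective, where $Q(\nu)$ is
as in the proof of Lemma \ref{compare}. Then $R_1\Delta(\nu)$ is
projective and maps onto $\Delta(\mu_j)$, and so has $P(\mu_j)$ as a
summand. The only neighbours of $\nu$ in $\calB((2))$ are $\mu_{j-1}$ and
$\mu_j$. Hence by reciprocity
$$d(\mu_i,\mu_j)=0\qquad\text{unless } i\in\{j-1,j\}.$$
This also holds for $j=2,3$, by comparing degrees. The Cartan matrix of
the second block is thus tridiagonal, and the two blocks are not Morita
equivalent.

\begin{rem}
The bijection (\ref{bij}) matches the first four weights in the two
lists, but takes $(6,6,2)$ to a weight of degree $16$. The categories
$\calC(0)$ and $\calC((2))$ are equivalent by Theorem \ref{equiv}, and it
is only their truncations by degree which differ.
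\end{rem}

\end{document}
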